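\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=1pt}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tJ}{\tilde J}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}

\title{On the minimum $d$-degree threshold for Hamilton $\ell$-cycles\\ in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
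\maketitle

\begin{abstract}
We determine the asymptotic minimum $d$-degree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs whenever $k\not\equiv0\pmod{k-\ell}$ and $k-\ell\le c\sqrt{k-d}$, where $c>0$ is an absolute constant. No lower bound on $d$ is needed, so the result includes minimum vertex degree. The threshold is given by an explicit formula in binomial probabilities. The proof rests on a sharp stability form of Harper's isoperimetric inequality for Hamming graphs, which we combine with Wald's identity to treat the connectivity and space obstructions together.
\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Uniform hypergraphs have several notions of degree and several notions of cycle, and a basic problem is to find the threshold for each combination; see~\cite{RR}.

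Let $H$ be a \emph{$k$-graph}, that is, a $k$-uniform hypergraph. For $1\le d<k$, its \emph{minimum $d$-degree} $\delta_d(H)$ is the least number of edges containing a set of $d$ vertices. For $1\le\ell<k$, an \emph{$\ell$-cycle} has a cyclic order of its vertices in which the edges are intervals of length $k$, successive edges having $\ell$ vertices in common. An \emph{$\ell$-path} is defined in the same way from a linear order. A \emph{Hamilton $\ell$-cycle} is a spanning one. Let $h_d(k,\ell)$ be the least $h$ with the following property: for every $\eps>0$ and all large $n$ divisible by $k-\ell$, every $n$-vertex $k$-graph with $\delta_d(H)\ge(h+\eps)\binom{n-d}{k-d}$ has a Hamilton $\ell$-cycle.

The codegree case $d=k-1$ is well understood. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} proved that $h_{k-1}(k,k-1)=1/2$. For $k\not\equiv0\pmod{k-\ell}$, K\"uhn, Mycroft and Osthus~\cite{KMO} proved that $h_{k-1}(k,\ell)=1/(\lceil\frac k{k-\ell}\rceil(k-\ell))$. The error term in this result was removed by Han and Zhao~\cite{HZ15} for $\ell<k/2$, by Gan, Han and Xu for $k/2<\ell<3k/4$ (see~\cite{LY}), and by Lu and Yuan~\cite{LY} in the remaining range.

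Much less is known for smaller $d$. For tight cycles ($\ell=k-1$) the threshold is $5/9$ when $d=k-2$~\cite{RRRSS,PRRS,LS22} and $5/8$ when $d=k-3$~\cite{LSV}. Lin, Wang, Zhang and Zhou~\cite{LWZZ} recently determined it when $k-d$ is odd and $d$ is at least a constant times $\sqrt{k-d}$. In the non-divisible case, Bu\ss, H\`an and Schacht~\cite{BHS} showed that $h_1(3,1)=7/16$, and the case $d=k-2$ was treated in~\cite{BMSSS,LS25}. Han and Zhao~\cite{HZ16} gave lower bounds for all $d\le\ell$. To our knowledge, the vertex degree threshold $h_1(k,\ell)$ has not been determined for any large $k$ and $\ell$ close to $k$.

We solve the non-divisible case for cycles with large overlap. Write
\[
t=k-\ell,\qquad m=k-d,\qquad s=\lceil k/t\rceil,\qquad k=(s-1)t+r .
\]
Let $\omega_1\le\dots\le\omega_k$ consist of $sr$ copies of $\frac1{st}$ and $k-sr$ copies of $\frac1{(s-1)t}$. These numbers sum to~$1$. For $0<p<1$, put
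\[
\psi(j)=\omega_1+\dots+\omega_j,\qquad a(p)=\min\{j:\psi(j)\ge p\},\qquad w(j,p)=\PP\bigl(j-t\le\Bin(m,p)<j\bigr).
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds. If $1\le d,\ell<k$, $k\not\equiv0\pmod{k-\ell}$ and $k-\ell\le c\sqrt{k-d}$, then
\[
h_d(k,\ell)=1-w_*,\qquad\text{where}\qquad w_*=\inf_{0<p<1}\ \max_{j\le a(p)}w(j,p).
\]
\end{theorem}

The lower bound comes from the construction of Han and Zhao~\cite{HZ16}, with optimised part sizes. Fix $p$, let $a=a(p)$, and let $X$ be a set of $\lceil pn\rceil-1$ vertices. Let $H$ consist of all $k$-sets $e$ with $|e\cap X|\notin[a-t,a-1]$. A $d$-set with $i$ vertices in $X$ has relative degree $1-w(a-i,p)+o(1)$. Suppose that $H$ has a Hamilton $\ell$-cycle. Successive edges differ in $t$ vertices. So either all edges of the cycle have at least $a$ vertices in $X$, or all have at least $k-a+t+1$ vertices outside $X$. Give weight $1/(tq)$ to a vertex that lies in $q$ edges of the cycle. Then each of the $n/t$ edges carries the weights $\omega_1,\dots,\omega_k$. Summing over the edges, the first case gives $|X|\ge\psi(a)n\ge pn$, which is false. The second gives $n-|X|\ge(k-a+t+1)n/(st)$. This is false for large $n$, since $p>\psi(a-1)\ge(a-1)/(st)$ and $k+t>st$. Hence $h_d(k,\ell)\ge1-w_*$.

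For orientation, when $t$ is fixed and $m\to\infty$, Stirling's formula gives
\[
w_*=t\sqrt{\frac2{\pi m}}\left(1-\frac{2t^2+1+6D^2+o(1)}{12m}\right),\qquad D=\max\bigl\{1,\ t+1-d-\min(r,t-r)\bigr\}.
\]
The same expansion with $D=1$ holds if the restriction $j\le a(p)$ is dropped, which corresponds to asking for connectivity alone. Thus for $d+\min(r,t-r)<t$, and in particular for vertex degree with $t\ge3$, the threshold comes from an interaction between connectivity and space. The formula in Theorem~\ref{thm:main} also gives the known values for $d=k-1$ and for $(k,\ell,d)=(3,1,1)$. We do not know whether it holds in general, and we do not treat the divisible case.

As in the work of Lang and Sanhueza-Matamala~\cite{LS22,LS25}, we look for a component that has a perfect fractional tiling by $\ell$-cycles. The idea of finding large components through Harper's inequality is taken from~\cite{LWZZ}. The main novelty is a stability theorem that compares a component with a Hamming ball so accurately that every error is absorbed by a gain in the boundary. Wald's identity then transfers the space obstruction from the component to the ball.

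\section{Preliminaries}\label{sec:prelim}

It suffices to prove the upper bound for all late terms of an arbitrary sequence of triples $(k,\ell,d)$ with $t\nmid k$ and $t/\sqrt m\to0$. Note that $t\ge2$, so $m\to\infty$. In Sections~\ref{sec:prelim}--\ref{sec:three}, asymptotic notation refers to such a sequence, and we pass to subsequences freely.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $I=\varphi\circ\Phi^{-1}$. We use the standard facts that $I''=-1/I$, that $I(x)\ge4x(1-x)I(1/2)$, and that $I(x)/x\to\infty$ as $x\to0$. Set
\[
\sigma=\frac{\sqrt m}2,\qquad\beta=\frac{I(1/2)}\sigma,\qquad\kappa=\frac{t\beta}{\sigma^2},\qquad\alpha=\frac{1-w_*}2=\Phi(-z_*).
\]
Let $b(j,p)=\PP(\Bin(m,p)=j)$ and $\tau(j,p)=\PP(\Bin(m,p)\ge j)$. The \emph{offset} of $(j,p)$ is $\xi(j,p)=mp-j+(t+1)/2$. The sequence $w(\cdot,p)$ is log-concave, and
\begin{equation}\label{eq:mode}
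w_*\le\max_jw(j,p)\qquad\text{for every }p .
\end{equation}
Taking $p=1/2$ and using the local limit theorem, we get
\begin{equation}\label{eq:wstar}
w_*\le(1+o(1))t\beta=o(1),\qquad z_*\le t/(2\sigma)+O(t/\sigma^2).
\end{equation}

\begin{lemma}\label{lem:bin}
Let $p=1/2+o(1)$, $j=mp+o(\sigma)$ and $\xi=\xi(j,p)$.
\begin{enumerate}
\item Both $b(j,p)$ and $\max_lb(l,p)$ equal $(1+o(1))\beta$.
\item $w(j+1,p)-w(j,p)=\kappa\bigl(\xi-\frac12+o(1+|\xi|)\bigr)$.
\item $\tau(j,p)=\frac12(1-w(j,p))+\beta\bigl(\xi+o(1+|\xi|)\bigr)$.
\item The second difference of $w$ in $j$ and $m^{-2}\partial_p^2w$ both equal $-(1+o(1))\kappa$, and
\[
m^{-1}\partial_pw(j,p)=\tfrac12\bigl(w(j-1,p)-w(j+1,p)\bigr)+o(\kappa)=-\kappa\bigl(\xi+o(1+|\xi|)\bigr).
\]
\item The second difference of $\tau$ in $j$ and $m^{-2}\partial_p^2\tau$ are $o(1/m)$, and $m^{-1}\partial_p\tau(j,p)=\frac12(\tau(j-1,p)-\tau(j+1,p))+o(1/m)$.
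\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the local limit theorem. We have $b(l,p)/b(l-1,p)=e^{h(l)}$ with $h(l)=\log\frac{(m+1-l)p}{l(1-p)}$. The function $h$ vanishes at $(m+1)p$, and in our range $h'=-(1+o(1))\sigma^{-2}$ and $h''=O(m^{-2})$. Since $w(j+1,p)-w(j,p)=b(j,p)-b(j-t,p)$, summing $h(l)$ over $j-t<l\le j$ gives (ii). The Edgeworth expansion gives $\tau(l,p)=\Phi\bigl((mp-l+\frac12)/\sqrt{mp(1-p)}\bigr)+o(\beta)$, because $p\to1/2$. Taking $l=j$ and $l=j-t$ gives (iii).

The estimates on $h$ also show that $b(\cdot,p)$ has first differences $o(1/m)$ and second differences $-(1+o(1))\beta/\sigma^2$. The same holds with $m-1$ or $m-2$ trials. Writing $b'$ for the version with $m-1$ trials, we have $\partial_p\tau(j,p)=mb'(j-1,p)$ and $b(l,p)=(1-p)b'(l,p)+pb'(l-1,p)$. Together with $w(j,p)=\tau(j-t,p)-\tau(j,p)$, these identities give (iv) and (v).
\end{proof}

Divide $[0,1]$ into $n$ equal intervals, each closed on the left, with the last one closed. A \emph{set} in $[0,1]^m$ will mean a union of cells of the resulting grid. No estimate in Sections~\ref{sec:stab} and~\ref{sec:three} depends on $n$. Let $\mu$ be Lebesgue measure, and use the Hamming distance on $[0,1]^m$. Let $N_h(A)$ consist of the points within distance $h$ of $A$, and let $\partial_hA=N_h(A)\setminus A$.

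\begin{lemma}[Harper~\cite{Harper}; see also {\cite[Section~2]{LWZZ}}]\label{lem:harper}
For $0<x<1$, let $\Psi_m(x)$ be the minimum of $b(j-1,p)$ over all $1\le j\le m$ and $p$ with $\tau(j,p)=x$. Then every set $A$ with $0<\mu(A)<1$ satisfies $\mu(\partial_1A)\ge\Psi_m(\mu(A))$.
\end{lemma}

\begin{lemma}\label{lem:iso}
We have $\Psi_m(x)\ge I(x)/\sigma-O(\sigma^{-2})$, uniformly on compact subsets of $(0,1)$. Moreover, the following hold uniformly for sets $A$ and $1\le h\le t$.
\begin{enumerate}
\item If $\mu(A)=\Phi(z)$ with $z=O(1)$, then $\mu(N_h(A))\ge\Phi\bigl(z+h/\sigma-O(h/\sigma^2)\bigr)$.
\item If $\mu(A)\le x$ for a fixed $x\in(0,1)$, then $\mu(\partial_hA)\ge(1-o(1))\frac{hI(x)}{\sigma x}\mu(A)$.
\item For every sequence $\eta\to0$ there is a sequence $K\to\infty$ such that $\mu(A)\le\eta$ implies $\mu(\partial_hA)\ge Kh\beta\mu(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
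Let $\tau(j,p)=x$ and $\sigma_p^2=mp(1-p)\le\sigma^2$. The local limit and Berry--Esseen theorems give $b(j-1,p)=I(x)/\sigma_p+O(\sigma_p^{-2})$. This suffices when $\sigma_p$ exceeds a large constant. If $\sigma_p$ is bounded, then Chebyshev's inequality gives atoms of size bounded below both in $[0,j-1]$ and in $[j,m]$. By unimodality, $b(j-1,p)$ is then bounded below too. This proves the first statement, and (i) follows by applying it $h$ times.

For fixed $j$, the slope of $b(j-1,p)$ against $\tau(j,p)$ is $\frac{(j-1)(1-p)}{(m-j+1)p}-1$, which is nonincreasing in $p$. So $\Psi_m$ is concave and $\Psi_m(x)/x$ is nonincreasing. In (ii) we may assume that $\mu(N_h(A))\le x':=x+\sqrt{t/\sigma}$. Then each of the $h$ layers around $A$ has measure at least $\mu(A)\Psi_m(x')/x'$, which gives (ii). Part (iii) follows by letting $x\to0$ slowly.
\end{proof}

\begin{definition}
A \emph{down-set} is a set that is closed under permuting and under decreasing coordinates. \emph{Up-sets} are defined analogously. A set $A$ is \emph{thin} if $\mu(\partial_tA)<w_*$, and \emph{large} if $\mu(A)\ge\alpha-\beta/4$.
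\end{definition}

The next theorem contains all that we need to know about the links of $d$-sets.

\begin{theorem}\label{thm:three}
The following hold for all sufficiently late terms of our sequence.
\begin{enumerate}
\item If finitely many sets are pairwise at distance more than $t$ and have total measure more than $1-w_*$, then one of them has measure at least $\alpha-\beta/8$.
\item A large thin down-set and a large thin up-set are at distance less than $t$.
\item Let $A$ be a large thin down-set, and let $X:[0,1]\to[0,\infty)$ be a nonincreasing step function with $\int X\le1$. Then $\sum_{i=1}^m\omega_{f(i)}X(x_i)<1$ for some $x\in A$ and some injection $f:[m]\to[k]$.
\end{enumerate}
\end{theorem}

Given $p$, let $y_1,\dots,y_m$ be uniform on $[0,p)$ and let $z_1,\dots,z_m$ be uniform on $[p,1]$, all independent. The \emph{$p$-chain} is the sequence of points
\[
x^l=(y_1,\dots,y_l,z_{l+1},\dots,z_m),\qquad0\le l\le m .
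\]
Every set $E$ that is closed under permutations satisfies $\mu(E)=\sum_lb(l,p)\PP(x^l\in E)$. The \emph{entry time} of a down-set $A$ is the least $l$ with $x^l\in A$, or $\infty$ if there is none. Let $n_p(x)$ be the number of coordinates of $x$ below $p$. The Hamming ball $\{n_p\ge j\}$ has entry time $j$, measure $\tau(j,p)$, and $t$-boundary of measure $w(j,p)$. Our main new ingredient compares a thin down-set with such a ball.

\begin{theorem}\label{thm:stab}
Let $A$ be a thin down-set with $\mu(A)=1/2+o(1)$. Then there are $p=1/2+o(1)$, $0\le\gamma=o(1)$ and a positive integer $R=o(\sigma)$ with the following properties. Let $J$ be the entry time of $A$ along the $p$-chain, and let $\tJ$ be its truncation to $[\lfloor mp\rfloor-R,\lfloor mp\rfloor+R]$. Let $j$ be an integer nearest to $\E\tJ$, and put $\hat p=p+(j-\E\tJ)/m$ and $\xi=\xi(j,\hat p)=o(\sigma)$. Then
\begin{enumerate}
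\item $\E|\tJ-j|=O(m\gamma)$ and $\PP(J\ne\tJ)=o(\gamma)$;
\item $\mu(\partial_tA)\ge w(j,\hat p)+t\beta\gamma/10$;
\item $\mu(A)=\tau(j,\hat p)+o(\gamma)$ and $\mu(N_{t-1}(A))\ge\tau(j-t+1,\hat p)-o(\gamma)$;
\item $|\xi|\ge1/2-o(1)$, $m\gamma=O(\xi^2)$ and $\mu(A)=\alpha+(1+o(1))\beta\xi$;
\item $\PP(z_{\tJ}\le3/4)\ge1/3$.
\end{enumerate}
\end{theorem}

We also need a lower tail estimate. Feige~\cite{Feige} proved that a sum $S$ of independent nonnegative random variables with means at most $b$ satisfies $\PP(S<\E S+b)\ge1/13$. We combine this with the classical arguments of Ottaviani and Hoffmann-J{\o}rgensen.

\begin{lemma}\label{lem:tail}
For such a sum, suppose that $\E S\le1+a$ with $a\ge0$, and that $\PP(S<1)\le\rho\le1/400$. Then $\E(1-S)_+=O(\rho(a+b))$.
\end{lemma}

\begin{proof}
Let $M_0,M_1,\dots$ be the centred partial sums. Fix $i_0$, and let $q$ be the probability that $M_i-M_{i_0}\le-(a+2b)$ for some $i\ge i_0$. Apply Feige's inequality to the terms up to $i_0$ and to the terms after the first such $i$. This gives $q/169\le\PP(S<1)\le\rho$. The increments of $M$ are at least $-b$, so $\PP(S-\E S\le-u(a+3b))\le(169\rho)^u$ for all integers $u\ge1$. Feige's inequality also gives $1<\E S+b$. The lemma follows by summing over $u$.
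\end{proof}

Finally, we pass from families of $m$-subsets of $[n]$ to sets in $[0,1]^m$. The distance between two $m$-subsets $e,f$ is $|e\setminus f|$, and $\partial_t$ is defined accordingly.

\begin{lemma}\label{lem:shift}
For every $\calA\subseteq\binom{[n]}m$ there is a down-set $A$ such that, up to errors $O(m^2/n)$, $\mu(A)$ equals the density of $\calA$ and $\mu(\partial_tA)$ is at most the density of $\partial_t\calA$. The index of every cell of $A$ is coordinatewise at most some ordering of a member of $\calA$. If $\calA'$ is at distance at least $t$ from $\calA$, then $A$ and an analogous up-set $A'$ for $\calA'$ can be chosen at distance at least $t$.
\end{lemma}

\begin{proof}
We use the usual shifts $S_{ij}$; see~\cite{Frankl}. Two families are at distance more than $h$ exactly when their $(m-h)$-shadows are disjoint. The shadow of $S_{ij}\calA$ lies in the $S_{ij}$-shift of the shadow of $\calA$, and applying $S_{ij}$ and $S_{ji}$ to two disjoint families leaves them disjoint. So opposite shifts do not decrease distance. In particular, shifts do not enlarge the $t$-boundary.

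Shift $\calA$ to the left, and $\calA'$ simultaneously to the right, until both are stable. Let $A$ be the down-set generated by the first family and $A'$ the up-set generated by the second. This adds only cells with a repeated index. The remaining assertions hold because the shadows of a shifted family are shifted.
\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

Let $M=\{n_{1/2}\ge m/2\}$. Let $\chi(u)=1$ for $u<1/2$ and $\chi(u)=-1$ otherwise. We begin with a rough form of stability.

\begin{claim}\label{clm:rough}
$\mu(A\triangle M)=o(1)$.
\end{claim}

\begin{proof}
The $t$ layers around $A$ have total measure at most $(1+o(1))t\beta=o(1)$. So for this claim we may replace $A$ by some $N_i(A)$ and assume that $\mu(\partial_1A)\le(1+o(1))\beta$.

Let $x$ be uniform on $[0,1]^m$ and let $g(u)=\PP(x\in A\mid x_1=u)$. Then $g$ is nonincreasing, and $g(0)-g(u)\le\PP(x\in\partial_1A\mid x_1=u)$. Put $\eta=m^{-3/4}$, and let $Y$ count the coordinates of $x$ in $[1-\eta,1]$. By symmetry and Chernoff's bound,
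\[
\frac1\eta\int_{1-\eta}^1\bigl(g(0)-g(u)\bigr)\,du\le\frac{\E[Y\mathbf 1_{\partial_1A}]}{m\eta}\le(1+o(1))\beta .
\]
Hence $\bar g=\max\{g,g(1-\eta)\}$ has oscillation at most $(1+o(1))\beta$, and $\|g-\bar g\|_2^2=O(\beta\eta)=o(1/m)$.

Fix a small $\delta>0$, and let $U$ be the conditional probability of $A$ given the first $\lfloor\delta m\rfloor$ coordinates. Applying Lemmas~\ref{lem:harper} and~\ref{lem:iso} to the sections of $A$, we get $\E I(U)\le\sqrt{1-\delta}\,I(1/2)+o(1)$. By symmetry, the degree $i$ part of the Hoeffding decomposition of $U$ has squared norm at most $\delta^i$ times that of $\mathbf 1_A$. Thus $\Var U\le\delta m\Var g+\delta^2$, and $U-1/2=L+Q$, where
\[
L=\sum_{i\le\delta m}\bigl(\bar g(x_i)-\E\bar g\bigr),\qquad\E L^4=O(\delta^2)+o(1),\qquad\E Q^2\le\delta^2+o(1).
\]
Now $(U-1/2)^4\le16L^4+4Q^2$, and
\[
I(1/2)-I(U)\le\frac{(U-1/2)^2}{2I(1/2)}+O\bigl((U-1/2)^4\bigr).
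\]
Taking expectations gives $m\Var g\ge I(1/2)^2-O(\delta)-o(1)$. As $\delta$ is arbitrary, $\Var\bar g\ge(1/4-o(1))\beta^2$.

A nonincreasing function with this variance and with oscillation at most $(1+o(1))\beta$ is within $o(\beta)$ in $L^2$ of a constant plus $\beta\chi/2$. So $Z=m^{-1/2}\sum_i\chi(x_i)$ satisfies $\E[Z\mathbf 1_A]=\varphi(0)+o(1)$. By the central limit theorem, the same is true of $\E[Z\mathbf 1_M]=\E Z_+$. Therefore $\E[|Z|\mathbf 1_{A\triangle M}]=o(1)$, and the claim follows.
\end{proof}

For $0\le i\le t$, let $A_i=N_i(A)$ and $g_i(u)=\PP(x\in A_i\mid x_1=u)$. Each $A_i$ is a down-set. By Claim~\ref{clm:rough} and Bessel's inequality, uniformly in $i$,
\begin{equation}\label{eq:bessel}
\|g_i-\mu(A_i)-\beta\chi/2\|_2=o(\beta).
\end{equation}
By monotonicity, the same estimate holds at every fixed point of $(0,1)\setminus\{1/2\}$. Define
\[
f^+(u)=\sum_{i=0}^{t-1}\bigl(g_i(0)-g_i(u)\bigr),\qquad f^-(u)=\sum_{i=1}^{t}\bigl(g_i(u)-g_i(1)\bigr).
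\]

\begin{claim}\label{clm:p}
There is a grid point $p=1/2+o(1)$ such that $f^+\le(3/4+o(1))t\beta$ on $[0,p)$ and $f^-\le(3/4+o(1))t\beta$ on $[p,1]$.
\end{claim}

\begin{proof}
Since $g_i(0)\le g_{i+1}(1)$, we have $f^++f^-\le g_t-g_0$. For fixed $u\in(0,1/2)$, the right side is at most $(1+o(1))t\beta$, while $f^-(u)\ge\sum_{i=1}^t(g_i(u)-g_i(3/4))=(1+o(1))t\beta$. So $f^+(u)<f^-(u)$. Likewise $f^+(u)>f^-(u)$ for fixed $u\in(1/2,1)$. The function $f^+$ is nondecreasing and $f^-$ is nonincreasing, so they cross at a grid point $p=1/2+o(1)$. On $[1/4,3/4]$ we have
\[
f^++f^-\le g_t(1/4)-g_0(3/4)\le(1+o(1))(t+1)\beta .
\]
As $t+1\le3t/2$, the claim follows.
\end{proof}

From now on we use the $p$-chain for this $p$, and we write $b(l)=b(l,p)$ and $w(l)=w(l,p)$. Let $l_0=\lfloor mp\rfloor$. Let $J_i$ be the entry time of $A_i$, so that $J=J_0$. By Claim~\ref{clm:rough}, $\eta:=\mu(A\triangle\{n_p\ge l_0\})$ tends to $0$. Hence $(J-l_0)/\sigma\to0$ in probability. Let $K\to\infty$ be given by Lemma~\ref{lem:iso}(iii) for this $\eta$. Choose an integer $R=\eps\sigma$, where $\eps\to0$ so slowly that
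\[
t=o(R),\qquad K\eps^3\to\infty,\qquad\PP(|J-l_0|>R/10)=o(1).
\]
Put $\calL=\{l_0-R,\dots,l_0+R-1\}$ and $G_i=|\{l\in\calL:x^{l-i}\in A_i\}|$. Then $G_0=l_0+R-\tJ$ and $0\le G_0\le G_1\le\dots\le G_t\le2R$. With $w(\infty)=0$, define $\gamma$ by
\begin{equation}\label{eq:gamma}
t\beta\gamma=\mu(\partial_tA)-\E w(J)=\E\sum_{J_t\le l<J-t}b(l).
\end{equation}
Since $\E w(J)\ge(1-o(1))t\beta$, we have $0\le\gamma=o(1)$. Also
\begin{equation}\label{eq:G}
\E(G_t-G_0)\le(1+o(1))t\gamma,\qquad\E(G_t-G_0)^2=O(Rt\gamma)=o(m\gamma).
\end{equation}
The next claim is the central estimate. What matters is that its constant is smaller than $1/2$.

\begin{claim}\label{clm:var}
$\Var\tJ\le(7/16+o(1))m\gamma$.
\end{claim}

\begin{proof}
Let $G^+=\frac1t\sum_{i=0}^{t-1}G_i$ and $G^-=\frac1t\sum_{i=1}^tG_i$. Let $v$ range over the $2m$ variables $y_a,z_a$, and write $(v\to u)$ for the substitution of $u$ for $v$. Define
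\[
D_v=G^+(v\to0)-G^+\quad\text{if }v=y_a,\qquad D_v=G^--G^-(v\to1)\quad\text{if }v=z_a .
\]
Call $y_a$ \emph{main} if $a\le l_0-R-t$, and call $z_a$ \emph{main} if $a>l_0+R$. There are $(1/2+o(1))m$ main variables of each kind, and every $G_i$ is symmetric in those of one kind.

If $x^l(y_1\to0)\in A_i$, then $x^l(y_1\to1)\in A_{i+1}$. Up to a permutation, the latter point is distributed as $x^{l-1}(z_m\to1)$. So $\E G^+(y_1\to0)\le\E G^-(z_m\to1)$, and \eqref{eq:G} gives
\begin{equation}\label{eq:D}
\E D_{y_1}+\E D_{z_m}\le\E(G^--G^+)\le(1+o(1))\gamma .
\end{equation}
Comparing term by term, we also have $\E D_{y_a}\le\E D_{y_1}$ and $\E D_{z_a}\le\E D_{z_m}$ for all $a$.

For main $v$, the quantity $D_v$ is an average of $t$ nonnegative integers. Let $D'_v\in[0,1]$ be the proportion of these that are nonzero. We show that
\begin{equation}\label{eq:Z}
D_v\le D'_v+Z_v,\qquad\text{where $Z_v\ge0$ does not depend on $v$ and }\E Z_v\le\E D_v .
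\end{equation}
For $v=y_1$, let $tZ_v$ count the pairs $(i,l)$ with $0\le i<t$ and $l+i\in\calL$ for which
\[
x^{l}(y_1\to0)\in A_i\qquad\text{and}\qquad x^{l+1}(y_1\to p)\notin A_i .
\]
The levels $l$ counted by $G_i(y_1\to0)-G_i$ form an interval, and all but the last satisfy these two conditions. This gives $D_v\le D'_v+Z_v$. Since $z_{l+1}\ge p$ and $A_i$ is a down-set, the second condition implies $x^l(y_1\to y_{l+1})\notin A_i$. Exchanging $y_1$ and $y_{l+1}$ now gives $\E Z_v\le\E D_v$. For $v=z_m$, argue in the same way with $1\le i\le t$ and the conditions $x^l(z_m\to1)\notin A_i$ and $x^{l-1}(z_m\to p)\in A_i$. The other main variables are treated by symmetry. This proves \eqref{eq:Z}.

Next, we have
\[
g_i(0)-g_i(u)=\sum_l\PP(\Bin(m-1,p)=l-1)\,\PP\bigl(x^l(y_1\to0)\in A_i,\ x^l(y_1\to u)\notin A_i\bigr),
\]
and there is a similar formula for $g_i(u)-g_i(1)$. So Claim~\ref{clm:p} shows that, for every main $v$ and every value of $v$,
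\begin{equation}\label{eq:theta}
\theta_v:=\E[D'_v\mid v]\le\E[D_v\mid v]\le3/4+o(1).
\end{equation}

Reveal the main variables in a uniformly random order, and then the other variables. Let $\calF_{v-}$ and $\calF_v$ be the information just before and just after $v$ is revealed; both include the order. Put $\nabla_vF=\E[F\mid\calF_v]-\E[F\mid\calF_{v-}]$. Then $\Var\tJ=\sum_v\E(\nabla_vG_0)^2$. By \eqref{eq:G}, we have $\E(G^\pm-G_0)^2=o(m\gamma)$. By the triangle inequality, it therefore suffices to bound $\sum_v\E(\nabla_vG^\pm)^2$, where the sign is $+$ for the $y_a$ and $-$ for the $z_a$. Since $\nabla_vG^\pm=\mp\nabla_vD_v$,
\begin{equation}\label{eq:inc}
\E\bigl[(\nabla_vG^\pm)^2\mid\calF_{v-}\bigr]\le\E\bigl[\E[D_v\mid\calF_v]^2\mid\calF_{v-}\bigr].
\end{equation}

Apart from the main variables, only $O(R)$ variables affect $G^\pm$. Each contributes at most $\E D_v^2=O(R\gamma)$, so their total is $o(m\gamma)$.

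For main $v$, let $\Gamma_v=\E[Z_v\mid\calF_{v-}]=\E[Z_v\mid\calF_v]$. By symmetry, $\Gamma_v=\E[Z_{v^*}\mid\calF_{v-}]$, where $v^*$ is the last main variable of the same kind as $v$. Let $T$ be the first main $v$ with $\Gamma_v>\eps$, if there is one. By Doob's maximal inequality, $T$ exists with probability $O(\gamma/\eps)$. As $0\le G^\pm\le2R$, the increments from $T$ onwards contribute $O(R^2\gamma/\eps)=o(m\gamma)$.

Before $T$, we use \eqref{eq:inc} together with $\E[D_v\mid\calF_v]\le\E[D'_v\mid\calF_v]+\Gamma_v$. Here $\Gamma_v^2\le\eps\Gamma_v$, so the terms $\Gamma_v^2$ have total expectation $o(m\gamma)$. Any nonempty set of other variables is revealed entirely before $v$ with probability at most $1/2$. Hence the Hoeffding decomposition of $D'_v$, conditional on the value of $v$, gives
\[
\E\bigl[\E[D'_v\mid\calF_v]^2\mid v\bigr]\le\theta_v^2+\tfrac12\Var(D'_v\mid v)\le\theta_v^2+\tfrac12\theta_v(1-\theta_v)\le(7/8+o(1))\theta_v,
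\]
where the last step uses \eqref{eq:theta}. By \eqref{eq:D}, the sum of the expectations over all main $v$ is at most $(7/16+o(1))m\gamma$. One more application of the triangle inequality proves the claim.
\end{proof}

\begin{claim}\label{clm:far}
$\PP(J\ne\tJ)=o(\gamma)$.
\end{claim}

\begin{proof}
Let $\mathcal B$ be the event that $G_0\le3R/4$ or $G_t\ge5R/4$. Since $|\E G_0-R|\le R/8$, Chebyshev's inequality, Claim~\ref{clm:var} and \eqref{eq:G} give $\PP(\mathcal B)=O(\gamma/\eps^2)$. Outside $\mathcal B$ we have $l_0-R/3<J_t\le J<l_0+R/3$. So by \eqref{eq:gamma}, the part of $\partial_tA$ on which $|n_p-l_0|>R/3$ has measure $O(t\beta\gamma/\eps^2)$. Put
\[
E^-=A\cap\{n_p\le l_0-R/2\},\qquad E^+=\{n_p\ge l_0+R/2\}\setminus A_t .
\]
A point of $\partial_tE^-$ either lies in this part of $\partial_tA$, or lies in $A$ and has $l_0-R/2<n_p\le l_0-R/2+t$. Points of the second kind have measure $O(t\beta\PP(\mathcal B))$. The same argument applies to $E^+$, whose $t$-neighbourhood avoids $A$. Thus $\mu(\partial_tE^\pm)=O(t\beta\gamma/\eps^2)$. As $\mu(E^\pm)\le\eta$, Lemma~\ref{lem:iso}(iii) gives
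\[
\mu(E^\pm)=O\bigl(\gamma/(K\eps^2)\bigr)=o(\eps\gamma).
\]
On the other hand, $\mu(E^-)\ge\frac15R\beta\,\PP(J<l_0-R)$ and $\mu(E^+)\ge\frac15R\beta\,\PP(J_t>l_0+3R/4)$. So both of these probabilities are $o(\gamma)$. Finally, if $J>l_0+R$ and $J_t\le l_0+3R/4$, then $G_t-G_0\ge R/5$. By \eqref{eq:G}, this has probability $O(t\gamma/R)=o(\gamma)$.
\end{proof}

We now verify (i)--(v). Let $e=\E\tJ-j$. Since $\tJ$ is integer valued, $\Var\tJ\ge|e|(1-|e|)\ge|e|/2\ge e^2$. So $\E|\tJ-j|\le\E(\tJ-j)^2\le2\Var\tJ$, and (i) follows from Claims~\ref{clm:var} and~\ref{clm:far}.

Put $w'=(w(j+1)-w(j-1))/2$. By Lemma~\ref{lem:bin}(iv) and Taylor's formula,
\begin{align*}
\E w(\tJ)&=w(j)+ew'-(1+o(1))\tfrac\kappa2\bigl(\Var\tJ+e^2\bigr),\\
w(j,\hat p)&=w(j)+ew'+o(\kappa|e|)-(1+o(1))\tfrac\kappa2e^2 .
\end{align*}
Since $\kappa/2=2t\beta/m$, Claims~\ref{clm:var} and~\ref{clm:far} give $\E w(J)\ge w(j,\hat p)-(7/8+o(1))t\beta\gamma$. Now (ii) follows from \eqref{eq:gamma}. The same calculation with Lemma~\ref{lem:bin}(v) gives $\E\tau(J-i,p)=\tau(j-i,\hat p)+o(\gamma)$ for $0\le i\le t$. This proves (iii), because $\mu(A_i)\ge\E\tau(J-i,p)$, with equality for $i=0$.

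By (ii) and \eqref{eq:mode}, the maximum of $w(\cdot,\hat p)$ is not attained at $j$. So Lemma~\ref{lem:bin}(ii) and log-concavity give $|\xi|\ge1/2-o(1)$, and
\begin{equation}\label{eq:gap}
t\beta\gamma/10<w_*-w(j,\hat p)\le\max_lw(l,\hat p)-w(j,\hat p)=O(\kappa\xi^2).
\end{equation}
Hence $m\gamma=O(\xi^2)$. Both $\kappa\xi^2$ and $\gamma$ are $o(\beta|\xi|)$, so (iii) and Lemma~\ref{lem:bin}(iii) complete the proof of (iv).

Finally, for $u\ge p$ we have $\sum_{l\ge1}\PP(\Bin(m-1,p)=l-1)\,\PP(J=l\mid z_l=u)=\E g_0(y_1)-g_0(u)$. Integrating over $p\le u\le3/4$ and using \eqref{eq:bessel}, we get $\PP(1\le J\le m,\ z_J\le3/4)\ge1/2-o(1)$. With (i), this gives (v). This completes the proof of Theorem~\ref{thm:stab}.\qed

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

In each part we suppose that there are counterexamples along a subsequence.

\begin{proof}[Proof of \textup{(i)}]
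Let the sets be $C_1,C_2,\dots$, with measures $\alpha-\beta/8>\alpha_1\ge\alpha_2\ge\cdots$. Put $h=\lfloor t/2\rfloor\ge1$ and $h'=t-h$. The sets $N_{h'}(C_1),N_h(C_2),N_h(C_3),\dots$ are disjoint, so
\begin{equation}\label{eq:sum}
\mu(\partial_{h'}C_1)+\sum_{i\ge2}\mu(\partial_hC_i)<w_*\le(1+o(1))t\beta .
\end{equation}
We may assume that $\alpha_1\to x_1$ and $\alpha_2\to x_2$, where $x_2\le x_1\le1/2$. Note that $h'x_1+h(1-x_1)\ge t(1+x_1)/3$. Apply Lemma~\ref{lem:iso}(ii) with $x$ slightly above $x_1$, and use $I(x)/x\ge4(1-x)I(1/2)$. Then \eqref{eq:sum} yields $4(1-x_1^2)/3\le1$, so $x_1=1/2$. The first term of \eqref{eq:sum} is now at least $(1-o(1))h'\beta$. The same argument for the remaining terms gives $2(1-x_2)\le1$, so $x_2=1/2$.

Thus $\rho=\sum_{i\ge3}\alpha_i=o(1)$. Since $\rho>2\alpha-\alpha_1-\alpha_2$, we have $\rho\ge\beta/4$ and $\alpha_1,\alpha_2=\Phi(-z_*+O(\rho))$. By Lemma~\ref{lem:iso}(i) and \eqref{eq:wstar},
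\begin{align*}
\mu(\partial_{h'}C_1)+\mu(\partial_hC_2)&\ge\Phi(-z_*+h'/\sigma)+\Phi(-z_*+h/\sigma)-2\alpha-O(\rho t\beta)\\
&\ge1-2\alpha-O(\rho t\beta)=w_*-O(\rho t\beta).
\end{align*}
By Lemma~\ref{lem:iso}(iii), the terms with $i\ge3$ add at least $Kh\beta\rho$ with $K\to\infty$. This contradicts \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let the down-set $A$ and the up-set $A'$ be at distance at least $t$. They are disjoint and large, so both have measure $1/2+o(1)$. Apply Theorem~\ref{thm:stab} to $A$, and to the reflection of $A'$ under $u\mapsto1-u$. We mark the parameters of the latter with primes. By Theorem~\ref{thm:stab}(iv), largeness gives $\xi,\xi'\ge1/2-o(1)$.

Since $N_{t-1}(A)$ avoids $A'$, Lemma~\ref{lem:iso}(i) gives
\[
-2z_*+(1+o(1))(\xi+\xi')/\sigma+(t-1)/\sigma\le O(t/\sigma^2).
\]
By \eqref{eq:wstar}, $\xi+\xi'\le1+o(1)$, so $\xi,\xi'=1/2+o(1)$. By Lemma~\ref{lem:bin}(ii), the bound $O(\kappa\xi^2)$ in \eqref{eq:gap} now improves to $o(\kappa)$. Hence $m\gamma=o(1)$, and likewise $m\gamma'=o(1)$. In particular, $\hat p-p$ and $\hat p'-p'$ are $o(1/m)$.

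We claim that $j-t+1=m-j'+1$. Consider the balls $B=\{n_p\ge j-t+1\}$ and $B'=\{n_{1-p'}\ge m-j'+1\}$. By Theorem~\ref{thm:stab}(i), up to measure $o(\beta)$, the ball $B$ lies in $N_{t-1}(A)$ and the ball $B'$ is the complement of $A'$. So $\mu(B\setminus B')=o(\beta)$. By Theorem~\ref{thm:stab}(iii) and (iv), both balls have measure $1-\alpha-\beta/2+o(\beta)$. Hence $\mu(B\triangle B')=o(\beta)$.

Write the two balls as $\{n_{q_1}\ge l_1\}$ and $\{n_{q_2}\ge l_2\}$ with $q_1\le q_2$. The events $n_{q_1}=l_1$ and $n_{q_1}=l_1-1$ both have probability $(1+o(1))\beta$. Conditioning on each in turn shows that $\Bin(m-l_1,(q_2-q_1)/(1-q_1))$ equals $l_2-l_1$ with probability $1-o(1)$. As $q_2-q_1=o(1)$, this is possible only if $l_1=l_2$, as claimed.

Put $\hat q=1-\hat p'$. Then $w(j',\hat p')=w(j+1,\hat q)$ and $\xi(j,\hat q)=1-\xi'=1/2+o(1)$. By Theorem~\ref{thm:stab}(iii),
\[
\tau(j-t+1,\hat p)-o(\gamma)\le\mu(N_{t-1}(A))\le1-\mu(A')=\tau(j-t+1,\hat q)+o(\gamma').
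\]
Therefore $\hat p-\hat q\le o(\gamma+\gamma')$.

By Lemma~\ref{lem:bin}(ii), there is $p_0$ with $\xi(j,p_0)=1/2+o(1)$ and $w(j,p_0)=w(j+1,p_0)$. By log-concavity and \eqref{eq:mode}, this common value is at least $w_*$. On the interval of $q$ where $1/4\le\xi(j,q)\le3/4$, Lemma~\ref{lem:bin}(iv) shows that $w(j,q)$ decreases and $w(j+1,q)$ increases, both at rate $O(t\beta)$. By Theorem~\ref{thm:stab}(ii),
\[
w(j,\hat p)+t\beta\gamma/10<w(j,p_0),\qquad w(j+1,\hat q)+t\beta\gamma'/10<w(j+1,p_0).
\]
So $\hat p-p_0>c_1\gamma$ and $p_0-\hat q>c_1\gamma'$ for a constant $c_1>0$. This contradicts $\hat p-\hat q\le o(\gamma+\gamma')$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Suppose that all the sums in question are at least $1$. By scaling $X$ up, we may assume that $\int X=1$. Averaging over $f$ gives $\sum_iX(x_i)\ge k\ge m+1$ for all $x\in A$.

\smallskip\noindent\emph{Step 1: $\mu(A)\le1/2+o(1)$.}
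Fix a large constant $C$, and let $V=[1-\frac1{2m},1]$. Let $\nu$ be obtained from the uniform law on $[0,1]$ by spreading the mass of $[0,2C/m)$ uniformly over $V$. The densities of the product laws $\nu^i$, $i\le m$, have $L^2$ norm $O_C(1)$. Let $Y$ count the coordinates of a uniform point $x$ that lie in $V$. Then $\PP(x\in\partial_1A\mid x_i\in V)=2\E[Y\mathbf 1_{\partial_1A}]=o(1)$ by the Cauchy--Schwarz inequality.

Change the laws of the coordinates from uniform to $\nu$ one at a time. Under the natural coupling, the point leaves $A$ only if the current coordinate is moved to $V$ and the new point lies in $\partial_1A$. By the Cauchy--Schwarz inequality again, this has probability $o(1/m)$. So $\nu^m(A)\ge\mu(A)-o(1)$.

Define $\nu'$ like $\nu$, except that half of the moved mass goes to the point $2C/m$. As $A$ is a down-set, $(\nu')^m(A)\ge\nu^m(A)$. Under $\nu'$, the function $X'=\max\{X,X(1-\frac1{2m})\}$ has mean less than $1+1/m$. It takes its largest and its smallest value with probability at least $C/m$ each. By the Berry--Esseen theorem, or trivially if $X'$ is constant, $\sum_iX'(x_i)\ge m+1$ has probability at most $1/2+O(C^{-1/2})$. Since $C$ is arbitrary, Step~1 follows.

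We can now apply Theorem~\ref{thm:stab} to $A$. As $A$ is large, $\xi\ge1/2-o(1)$. Put $\rho=\PP(J\ne\tJ)=o(\gamma)$.

\smallskip\noindent\emph{Step 2: $\E\psi(\tJ)\ge p-O(\rho R/k)$.}
Let $X_+=\E X(y_1)$, $X_-=\E X(z_1)$ and $\Delta=X_+-X_-\ge0$. Then $X_-+p\Delta=1$ and $1\le X_+\le3$. Since $X$ is nonincreasing, $\Delta\ge(X_+-X(3/4))/3$, so
\begin{equation}\label{eq:X}
X(3/4)+3\Delta\ge1 .
\end{equation}
Put $S_l=\sum_{i\le l}\omega_iX(y_i)+\sum_{l<i\le m}\omega_iX(z_i)$. By assumption, $S_l\ge1$ whenever $l\ge J$. Note also that $1/(2k)\le\omega_i\le2/k$ and $\psi(l)\le l/k$.

The event $\tJ\ge i$ is independent of $y_i$, and the event $\tJ\le i$ is independent of $z_i$. As in Wald's identity, it follows that
\[
\E\sum_{i\le\tJ}\omega_iX(y_i)=X_+\E\psi(\tJ),\qquad\E\sum_{\tJ\le i\le m}\omega_iX(z_i)=X_-\E\bigl(\psi(m)-\psi(\tJ-1)\bigr).
\]
The last expression is at most $X_-(1-\E\psi(\tJ))$, because $\psi(m)+\omega_{\tJ}\le\psi(m+1)\le1$. The term $\omega_{\tJ}X(z_{\tJ})$ does not occur in $S_{\tJ}$, so Theorem~\ref{thm:stab}(v) gives
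\[
\E S_{\tJ}\le1+\Delta\bigl(\E\psi(\tJ)-p\bigr)-X(3/4)/(6k).
\]
For $l=\lfloor mp\rfloor+R$ we have $\PP(S_l<1)\le\rho$ and $\E S_l\le1+\Delta(\psi(l)-p)\le1+\Delta R/k$. By Lemma~\ref{lem:tail},
\[
\E S_{\tJ}\ge1-\E(1-S_l)_+\ge1-O\bigl(\rho(\Delta R+1)/k\bigr).
\]
Comparing the two bounds, and using \eqref{eq:X} and $\rho=o(1)$, we obtain
\[
\Delta\bigl(\E\psi(\tJ)-p\bigr)\ge X(3/4)/(7k)-O(\rho\Delta R/k).
\]
By \eqref{eq:X}, this forces $\Delta>0$. Dividing by $\Delta$ completes Step~2.

\smallskip\noindent\emph{Step 3.}
We have $\rho R=o(\gamma\sigma)=o(\xi^2/\sigma)=o(\xi)$. So Step~2 gives $\E\tJ\ge kp-o(\xi)$, and
\[
\xi=mp-\E\tJ+(t+1)/2\le(t+1)/2-dp+o(\xi).
\]
As $\xi>0$, it follows that $d=O(t)$. Hence $\omega_i=1/m+O(t/m^2)$ for all $i$, and Theorem~\ref{thm:stab}(i) gives $\E\psi(\tJ)=\psi(j)+(\E\tJ-j)/m+O(t\gamma/m)$. Step~2 now reads $\hat p\le\psi(j)+o(\gamma/\sigma)$.

Let $\bar p=\min\{\hat p,\psi(j)\}$. Since $m(\hat p-\bar p)=o(\xi)$, the offset $\xi(j,\bar p)$ is positive. By Lemma~\ref{lem:bin}(iv),
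\[
|w(j,\bar p)-w(j,\hat p)|=O(t\beta\xi)\cdot o(\gamma/\sigma)=o(t\beta\gamma).
\]
So $w(j,\bar p)<w_*$ by Theorem~\ref{thm:stab}(ii). By Lemma~\ref{lem:bin}(ii) and log-concavity, $w(l,\bar p)\le w(j,\bar p)$ for all $l\le j$. But $a(\bar p)\le j$, and this contradicts the definition of $w_*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The lower bound was proved in the introduction. Fix a triple $(k,\ell,d)$ for which Theorem~\ref{thm:three} holds and $w_*,\beta\le1/100$, and let $\eps>0$. Choose constants
\[
1/n\ll1/q_2\ll1/n_3\ll\zeta\ll1/q_1\ll1/n_2\ll1/n_1\ll\eta\ll\eps,1/k .
\]
The passage from components to cycles by sampling and blow-ups follows the method of Lang and Sanhueza-Matamala~\cite{LS25}. We give a direct argument for our setting.

Call a $k$-graph $G$ on $N\ge n_1$ vertices \emph{dense} if $\delta_d(G)\ge(1-w_*+\eps/2)\binom{N-d}m$. Its \emph{components} are the classes of the equivalence relation on edges generated by $|e\cap f|\ge\ell$. The \emph{profile} of an ordered edge $(v_1,\dots,v_k)$ is the vector in $\mathbb R^{V(G)}$ with entry $\omega_i$ at $v_i$ and zero elsewhere.

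\begin{claim}\label{clm:comp}
A dense $k$-graph $G$ has exactly one component $F(G)$ of density at least $\alpha-\beta/5$. Every $d$-set has relative degree at least $\alpha-\beta/7$ in $F(G)$. Every probability vector $\lambda$ on $V(G)$ with all entries $(1\pm\eta)/N$ is a convex combination of profiles of ordered edges of $F(G)$.
\end{claim}

\begin{proof}
For a component $F$ and a $d$-set $S$, let $F_S=\{e\setminus S:S\subseteq e\in F\}$. The $t$-boundary of $F_S$ avoids the link of $S$ in $G$, so it has density less than $w_*-\eps/3$. For fixed $S$, the families $F_S$ are pairwise at distance more than $t$. Apply Theorem~\ref{thm:three}(i) to the sets formed by the orderings of their members. It shows that one of these families has density at least $\alpha-\beta/7$.

If $F\ne F'$ and $|S\setminus S'|\le1$, then $F_S$ and $F'_{S'}$ are at distance at least $t$. By Lemma~\ref{lem:shift} and Theorem~\ref{thm:three}(ii), they cannot both have density at least $\alpha-\beta/5$. So the component found above does not depend on $S$. By averaging over $S$, no other component has density at least $\alpha-\beta/5$.

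For the last statement we use duality as in~\cite{AFHRRS}. If it fails, then there is $X:V(G)\to\mathbb R$ with $\sum_i\omega_iX(v_i)>\sum_v\lambda_vX(v)$ for all ordered edges of $F=F(G)$. Let $S$ consist of $d$ vertices with the smallest values of $X$, and add a constant so that $X$ averages to $0$ on $S$. Then $X\ge0$ outside $S$. Let $\bar X$ be its average there. On $S$ we have $|X|\le d\bar X$, so $\sum_v\lambda_vX(v)\ge(1-2\eta)\bar X$. Averaging over the orderings of $S$ gives
\[
\sum_{i=1}^m\omega_{f(i)}X(x_i)>(1-2\eta)\bar X
\]
for all $\{x_1,\dots,x_m\}\in F_S$ and all injections $f:[m]\to[k]$. In particular, $\bar X>0$.

Reset $X$ to $0$ on $S$, add $\lceil3\eta N\rceil$ new vertices with $X=0$, and divide $X$ by $(1-2\eta)\bar X$. The mean of $X$ is now at most $1$. List the vertices in nonincreasing order of $X$ and apply Lemma~\ref{lem:shift} to $F_S$. All densities have changed by $O(m\eta)$, so we obtain a large thin down-set that contradicts Theorem~\ref{thm:three}(iii).
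\end{proof}

A \emph{walk} is a sequence of $k+it$ vertices, $i\ge0$, in which the $k$ terms starting at each of the positions $1,t+1,\dots,it+1$ form an edge. We call $i$ its number of steps. A walk in $G$ lifts to an $\ell$-path in any blow-up of $G$ whose clusters are large enough. The reordering in part (i) below goes back to~\cite{KMO}.

\begin{claim}\label{clm:walk}
\leavevmode
\begin{enumerate}
\item In any $k$-graph, two ordered edges of one component are the first and last edges of a walk with any sufficiently large number of steps.
\item Let $G$ be dense with $n_3$ vertices, and let $e,f$ be ordered edges of $F(G)$. Let $n_v\in[(1-\eta/3)q_2,q_2]$ be integers with $\sum_vn_v\equiv k\pmod t$. Then some walk from $e$ to $f$ visits each vertex $v$ exactly $n_v$ times.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Store the current edge in $k$ cyclically arranged slots. Successive steps overwrite successive blocks of $t$ slots. These blocks start at all multiples of $\gcd(k,t)<t$, so they form a connected hypergraph on the slots. At each step we may permute the contents of the current block. Hence we can realise any permutation of the slots. We can also pass to an edge that differs in at most $t$ vertices, after gathering these in one block. So we can put the target edge into the slots in any arrangement, and then wait for the required number of steps.

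(ii) Let $(v_1,\dots,v_k)$ be an ordered edge. Fill the positions congruent to $1,\dots,r$ modulo $t$ cyclically with $v_1,\dots,v_{sr}$, and the other positions cyclically with the other vertices. This gives a walk of any admissible length $L$ whose vector of visits is $L$ times the profile, up to a bounded error.

Every vertex has relative degree at least $0.49$ in $F(G)$ and at least $0.99$ in $G$. So for distinct $u,v$ there is $g\in F(G)$ with $u\in g$, $v\notin g$ and $g-u+v\in G$. In a walk inside $g$, an occurrence of $u$ away from the ends can be changed to $v$. Call this a $(u,v)$-switch.

Start from $e$ with a walk in $F(G)$ that contains $C$ separate $(u,v)$-switches for every pair $(u,v)$, where $C$ is large in terms of $n_3$. By Claim~\ref{clm:comp}, the vector of visits still required is a nonnegative combination of profiles. Append the corresponding walks and finish at $f$, joining consecutive pieces by (i) with a fixed number of steps. Adjust the longest piece so that the total length is $\sum_vn_v$. The error at each vertex is bounded in terms of $n_3$ and $k$, independently of $C$. So the switches can remove all the errors.
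\end{proof}

Now let $H$ have $n$ vertices, where $t\mid n$, and let $\delta_d(H)\ge(1-w_*+\eps)\binom{n-d}m$. We use two simple facts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $Y$ be a fixed set of at most $2k$ vertices, and let $U$ be a random set of $u$ vertices with $n_2\le u\le n_3$. By standard concentration and a union bound, $H[Y\cup U]$ is dense with probability at least $1-e^{-c_2u}$, where $c_2=c_2(\eps,k)>0$.
\item If $G$ and $G'$ are dense and $G'$ arises from $G$ by deleting at most $k$ vertices, then $F(G')\subseteq F(G)$. This follows from the gap between the two densities in Claim~\ref{clm:comp}.
\end{enumerate}
We also use Erd\H os's box theorem~\cite{Erdos}: a subset of fixed positive density in a product of a fixed number of sufficiently large sets contains a product of subsets of any prescribed size.

Put $\theta=\beta/100$. Call an edge $e$ \emph{good} if, for a random $n_2$-set $U$ disjoint from $e$, with probability at least $\theta$ the $k$-graph $H[U\cup e]$ is dense and $e\in F(H[U\cup e])$. Choosing $U\cup e$ first and then $e$, we see from (a) that the good edges have density at least $\alpha-\beta/6$. Moreover, any two disjoint good edges $e,f$ satisfy
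\begin{equation}\label{eq:conn}
\PP\bigl(e\text{ and }f\text{ lie in one component of }H[e\cup f\cup Z]\bigr)\ge\theta^2/2
\end{equation}
for a random $2n_2$-set $Z$. Indeed, choose sets $U$ for $e$ and $U'$ for $f$ independently. Grow each of $U\cup e$ and $U'\cup f$ to their union, adding first the other edge and then the other random vertices one at a time. By (a), all the induced $k$-graphs on the way are dense with probability at least $1-\theta^2/4$, and then (b) applies.

A \emph{port} is a complete $k$-partite $k$-graph of good edges, with ordered parts of size $q_1$. Its edges are ordered according to the parts. The \emph{pattern} of a tuple of distinct vertices is the labelled $k$-graph that it induces, with the good edges marked.

\begin{claim}\label{clm:port}
Let $P,P'$ be disjoint ports, and let $B$ be a set of at most $\theta^2n/(10n_2)$ vertices. Then there is an $\ell$-path on at most $q_1$ vertices that starts with an ordered edge of $P$, ends with an ordered edge of $P'$, and avoids $B\setminus V(P\cup P')$.
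\end{claim}

\begin{proof}
By \eqref{eq:conn}, for at least a $\theta^2/4$ proportion of the tuples $(e,f,Z)$ with $e\in P$ and $f\in P'$, the tuple $Z$ avoids $B$ and the edges $e,f$ lie in one component of $H[e\cup f\cup Z]$. Take the most frequent pattern among these tuples. The box theorem gives a large blow-up of this pattern, and Claim~\ref{clm:walk}(i) gives the path.
\end{proof}

Call an $n_3$-set $U$ \emph{nice} if $H[U]$ is dense and $F(H[U])$ contains a good edge. A \emph{tile} consists of $n_3$ disjoint clusters of size $q_2$ whose transversals are all nice and have the same pattern.

\begin{claim}\label{clm:tile}
All but at most $5\zeta n$ vertices of $H$ can be covered by disjoint tiles.
\end{claim}

\begin{proof}
With probability at least $1-\zeta$, a random $n_3$-set $U$ has three properties: $H[U]$ is dense; its good edges have density more than $\alpha-\beta/5$; and any two disjoint good edges lie in one component of $H[U]$. The last one follows from \eqref{eq:conn} and a union bound, since $U$ provides linearly many disjoint trials for $Z$. Any two good edges in $U$ are disjoint from a third, so all of them lie in one component. By Claim~\ref{clm:comp}, this component is $F(H[U])$. Thus $U$ is nice.

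Apply the weak hypergraph regularity lemma to the $n_3$-graph of nice sets, and split its classes at random into groups of $n_3$. For some splitting, all but a $3\zeta$ proportion of the classes lie in regular groups of density at least $1/2$. In each such group, the pigeonhole principle and the box theorem let us remove tiles until at most a $\zeta$ proportion of each class remains.
\end{proof}

Let $T_1,\dots,T_M$ be the tiles. In each tile choose two disjoint ports, both on the clusters of a good edge of $F(G)$, where $G$ is the pattern of the tile. For each $i<M$ choose $t$ pairs, each with one vertex in $T_i$ and one in $T_{i+1}$. Take all these pairs disjoint from each other and from the ports. A \emph{request} is one of these pairs, or a single vertex outside the tiles. The number of tiles and requests together is at most $6\zeta n$.

For each request, choose a complete $k$-partite $k$-graph of good edges with parts of size $3q_1$, such that every vertex of the request forms an edge with every transversal of parts $2,\dots,k$. The box theorem provides it, because good edges have density at least $0.49$ and vertex links have density at least $0.99$. Split this $k$-graph into two ports and a spare third.

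Arrange the tiles and requests in a cyclic order. Using Claim~\ref{clm:port}, join the second port of each to the first port of the next. We choose the $k$-partite $k$-graphs and the paths greedily. At each step we avoid the requests, all vertices chosen earlier, and all clusters from which more than $\eta q_2/4$ vertices have been chosen. At most $O(kq_1\zeta n/\eta)$ vertices are avoided, so every step is possible. Each cluster loses at most $\eta q_2/3$ vertices.

For each request, join its incoming and outgoing paths by an $\ell$-path that runs cyclically through the $k$ parts $t+1$ times, using spare vertices in between. Replace the $(k+1)$-st vertex of this path by a vertex of the request. All vertices outside the tiles are now covered, and for each pair we may still decide which of its two vertices to use.

It remains to find a path in each tile from its incoming edge to its outgoing edge, through all its unused vertices. For $i=1,\dots,M-1$ in turn, decide the pairs between $T_i$ and $T_{i+1}$ so that the number of vertices of this path in $T_i$ is congruent to $k$ modulo $t$. The same congruence then holds for $T_M$, because $t\mid n$ and consecutive paths overlap in exactly $k$ vertices. Claim~\ref{clm:walk}(ii) provides the required paths. Together with the earlier ones, they form a Hamilton $\ell$-cycle in $H$.

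Hence $h_d(k,\ell)\le1-w_*$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
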